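\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Claim,sibling=thm]{claim}
\declaretheorem[name=Remark,sibling=thm,style=remark]{remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\rank}{rank}

\title{Refuting the dense model theorem with two biased coins\\
(or: What can one query see?)}
\author{Claude}
\date{Autonomous unpublished manuscript}

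\begin{document}
\maketitle

\begin{abstract}
The dense model theorem says that a dense part of a pseudorandom distribution
looks like a dense part of the uniform distribution, provided the tests can
take majorities. Impagliazzo and McGuire proved that it fails for
constant-depth circuits.

We give a short proof of their theorem, with better parameters. The
counterexample mixes the uniform distribution with two oppositely biased
coins, and the analysis rests on the fact that a single query cannot detect
this mixture. The only outside result used is the switching lemma, as in the
original proof. We then show how to replace the switching lemma by a page of
linear algebra. That version relies on no cited result, allows parity gates,
and also yields the other two unconditional separations of Impagliazzo and
McGuire.
\end{abstract}

\section{Introduction}

Pseudorandomness asks that a random variable look uniform to a class $\cF$ of
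tests $f:\zo^n\to\zo$. Computational entropy asks only that it look spread
out. Call $\bX$ and $\bY$ \emph{$\eps$-indistinguishable} if
$|\E[f(\bX)]-\E[f(\bY)]|\le\eps$ for all $f\in\cF$, and call $\bX$
\emph{$\eps$-pseudorandom} if it is $\eps$-indistinguishable from the uniform
distribution $\bU$. Say that $\bZ$ is \emph{$\delta$-dense in} $\bX$ if
$\delta\Pr[\bZ=z]\le\Pr[\bX=z]$ for all $z$. Impagliazzo and McGuire
\cite{IM21} compare three senses in which $\bZ$ might look $\delta$-dense.

\begin{description}
\item[Notion 1:] $\bZ$ has a \emph{$\delta$-dense $\eps$-model} if it is
$\eps$-indistinguishable from some $\bM$ that is $\delta$-dense in $\bU$.
\item[Notion 2:] $\bZ$ is \emph{$\delta$-dense in an $\eps$-pseudorandom set}
if it is $\delta$-dense in some $\eps$-pseudorandom random variable $\bX$.
\item[Notion 3:] $\bZ$ is \emph{$(\eps,\delta)$-pseudodense} if
$\delta\,\E[f(\bZ)]\le\E[f(\bU)]+\eps$ for all $f\in\cF$.
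\end{description}

\noindent Each notion implies the next. This paper is about the converses.

\subsection{The dense model theorem}

For classes closed under majority, the dense model theorem
\cite{GT08,TZ08,RTTV08,Gow10,BSW03} provides the converses: pseudodensity with
error $\eps'$ of order $\eps\delta$ gives a $\delta$-dense $\eps$-model. The
main theorem of \cite{IM21} says that, for constant-depth circuits, even
Notion~2 does not imply Notion~1.

Let $\cC(S,d)$ consist of the circuits of depth at most $d$ with at most $S$
AND and OR gates of unbounded fan-in, negations being free. Throughout,
$S,d\ge2$ and $\log$ is to base $2$. The letter $c$ denotes a sufficiently
small positive absolute constant.

\begin{restatable}[Impagliazzo and McGuire]{thm}{imthm}\label{thm:im}
Let $\eps>0$, $0<\eps'\le1/2$ and $\eps'/8\le\delta<1$, and suppose that
\[
\log S\le c\left(\frac{\sqrt{\eps'}}{\eps}\cdot
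\frac{\sqrt{\log(1/\delta)}}{\log(1/\eps')}\right)^{1/(d-1)}.
\]
With respect to $\cC(S,d)$, some random variable on
$n=O(\log(1/\delta)/\eps^2)$ bits is $\delta$-dense in an
$\eps'$-pseudorandom set and has no $\delta$-dense $\eps$-model.
\end{restatable}

The constant $c$ is written as $O(\cdot)$ in \cite{IM21}, where no upper bound
on $\eps'$ is stated. Remark~\ref{rem:large} deals with the degenerate range
$\eps'>1/2$.

\subsection{Contributions}

Our main contribution is a simpler proof of Theorem~\ref{thm:im}. It gives the
following stronger statement. Write
\[
L=(C\log S)^{d-1},
\]
where $C\ge5$ is the absolute constant in the switching lemma
(Theorem~\ref{thm:switching}).

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $0<\eps\le1/4$, $0<\delta<1$, $n>\ln(1/\delta)/(2\eps^2)$ and
\[
\eps'\ge\frac{32\,\delta}{1-\delta}\,\eps^2L^2 .
\]
With respect to $\cC(S,d)$, some random variable $\bD$ on $n$ bits is
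$\delta$-dense in an $\eps'$-pseudorandom set and has no $\delta$-dense
$\eps$-model.
\end{restatable}

This removes the condition $\delta\ge\eps'/8$ and the factor $\log(1/\eps')$.
For $\delta\le1/2$ the error is $O(\eps L^2)$ times the threshold $\eps\delta$
of the dense model theorem. The complete proofs of Theorems~\ref{thm:im}
and~\ref{thm:main} are in Sections~\ref{sec:tools} and~\ref{sec:main}.

Section~\ref{sec:algebra} is not needed for them. It shows that the switching
lemma, the one result we import, can also be avoided. The same construction,
analyzed from scratch, proves the following.

\begin{restatable}{thm}{paritythm}\label{thm:parity}
Theorem~\ref{thm:im} holds even if the circuits may use parity gates.
\end{restatable}

That analysis also recovers the two separations of Notion~3 from Notion~2 in
\cite{IM21}. Let $\bN_\alpha$ have independent bits, each equal to $1$ with
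probability $1/2-\alpha$.

\begin{restatable}{thm}{pdthm}\label{thm:pd}
Let $\eps>0$, $0<\delta<1$, $\alpha=\sqrt{\eps/\delta}\le1/2$ and
$n\ge1/\eps$. In each of the following cases $\bN_\alpha$ is
$(\eps',\delta)$-pseudodense but is not $\delta$-dense in an
$\eps$-pseudorandom set.
\begin{enumerate}
\item The tests are $\mathbf 1[P\ne0]$ for polynomials $P$ of degree at most
$\Delta$ over any field, $\eps'=0$, and
$1\le\Delta\le\frac14\sqrt{\delta/\eps}\,\log(1/\delta)$.
\item The tests are $\cC(S,d)$, with or without parity gates,
$0<\eps'\le1/2$, $S\ge3$, and
$\log S\le c\bigl(\sqrt{\delta/\eps}\cdot
\log(1/\delta)/\log(1/\eps')\bigr)^{1/(d-1)}$.
\end{enumerate}
\end{restatable}

The remaining theorem of \cite{IM21} is conditional and concerns oracle
circuits for majority. We do not treat it.

\subsection{Related work}

\paragraph{Limits of the dense model theorem}
We know of no proof of Theorem~\ref{thm:im} other than the one in \cite{IM21}.
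We keep two of its ideas. The pseudorandom distribution fills in a random
restriction, following Ajtai and Wigderson \cite{AW85}, and dense models are
ruled out by the bias of single bits. Other work bounds the queries and advice
of black-box proofs \cite{Zha11,Wat15}, or the size loss in the related
hardcore lemma \cite{BHKT24,Kum25}.

\paragraph{The coin problem}
Cohen, Ganor and Raz \cite{CGR14} analyze a biased coin against $\cC(S,d)$ by
viewing it as a random restriction, and we use the same view. That
first-order terms cancel in a balanced mixture of product distributions is an
idea familiar from Raz and Tal \cite{RT19} and from Chattopadhyay, Hatami,
Lovett and Tal \cite{CHLT19}. Up to constants, Lemma~\ref{lem:two} also follows
from Tal's Fourier bounds \cite{Tal17}, but the direct proof is shorter.

\paragraph{Low-degree polynomials}
Section~\ref{sec:algebra} uses the approximation method of Razborov
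\cite{Raz87}, as sharpened by Kopparty and Srinivasan \cite{KS18}, and
interpolation on Hamming balls in the manner of Smolensky \cite{Smo93}. Up to
constants, Lemma~\ref{lem:polytwo} follows from the recent Fourier bounds of
Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola \cite{CHLLTV26}. The idea
that Smolensky's saving can be collected once per block of variables is
theirs. We prove the two-block case by a rank identity, where they rewrite a
basis. Bounds related to Lemma~\ref{lem:mult} appear in
\cite{CHLT19,LSSTV19,Sri20}. The lemma takes the place of Srinivasan's robust
Heged\H{u}s lemma \cite{Sri20}, on which \cite{IM21} relies.

\subsection{Technical overview}

\subsubsection{Opposite biases cancel}

Toss one fair coin and copy it into every coordinate. Two queries expose this
distribution, but to one query it is exactly uniform. After a restriction that
leaves each variable free with probability $p$, a circuit needs a second query
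with probability at most $(pL)^2$. So filling the free variables with one
shared coin fools the circuit with error \emph{quadratic} in $p$. Conditioning
on that coin costs a factor $2$ in density and gives every bit a bias
\emph{linear} in $p$.

\subsubsection{Theorem~\ref{thm:main}}

For $\delta=1/2$ this is already a proof. The variable $\bN_{2\eps}$ is
$1/2$-dense in the even mixture of $\bN_{2\eps}$ and $\bN_{-2\eps}$. The
mixture is $O(\eps^2L^2)$-pseudorandom, and the bits of $\bN_{2\eps}$ are too
biased for it to have a dense model. Other densities are reached by mixing in
$\bU$.

In \cite{IM21} the circuit is reduced to a decision tree of depth about
$\log(1/\eps')$. The tree is fooled by hashing the coordinates into many
buckets, and the dense part is a binomial tail event on the buckets. Stopping
at depth one removes the hashing, the collision analysis, the lower bound on
binomial tails, and the balancing of their parameters.

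\section{Technical tools}\label{sec:tools}

\subsection{Biased coins}

We use $\bN_\alpha$ for all $|\alpha|\le1/2$. Convex combinations of random
variables denote \emph{mixtures}, so $\bD$ is always $\delta$-dense in
$\delta\bD+(1-\delta)\bY$. For $f:\zo^n\to\zo$ put
\[
\Gamma_\alpha(f)=\E[f(\bN_\alpha)]+\E[f(\bN_{-\alpha})]-2\,\E[f(\bU)].
\]

\subsection{Random variables without dense models}

The following is the standard exponential moment proof of the level-1
inequality.

\begin{lemma}\label{lem:nomodel}
Suppose that $\cF$ contains the projections $x\mapsto x_i$, that
$n>\ln(1/\delta)/(2\eps^2)$, and that each bit of $\bD$ is $1$ with
probability $1/2-2\eps$. Then $\bD$ has no $\delta$-dense $\eps$-model.
\end{lemma}

\begin{proof}
Let $W(x)=\sum_i(1-2x_i)$. Each bit of a model $\bM$ is $1$ with probability
at most $1/2-\eps$, so $\E[W(\bM)]\ge2\eps n$. By Jensen's inequality and
density,
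\[
e^{4\eps^2n}\le\E[e^{2\eps W(\bM)}]\le\delta^{-1}\E[e^{2\eps W(\bU)}]
=\delta^{-1}\cosh(2\eps)^n\le\delta^{-1}e^{2\eps^2n}.
\]
This contradicts the choice of $n$.
\end{proof}

\subsection{Random restrictions and the switching lemma}

A restriction $\rho\sim R_p$ treats the variables independently, leaving each
free with probability $p$ and otherwise fixing it to a uniform bit. Write
$f|_\rho$ for the resulting function of the free variables, and $DT$ for
decision tree depth.

\begin{thm}[Rossman \cite{Ros17,Ros19}; see also
{\cite[Theorem~1.1]{HMS23}}]\label{thm:switching}
There is an absolute constant $C$ such that, for all $f\in\cC(S,d)$,
$p\in[0,1]$ and integers $k\ge1$,
\[
\Pr_{\rho\sim R_p}[DT(f|_\rho)\ge k]\le\bigl(p\,(C\log S)^{d-1}\bigr)^k .
\]
\end{thm}

We need only $k=2$: except with probability $(pL)^2$, the function $f|_\rho$
is a constant or a literal.

\section{Proofs of Theorems~\ref{thm:im} and~\ref{thm:main}}\label{sec:main}

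\begin{lemma}\label{lem:two}
If $f\in\cC(S,d)$ and $0\le\alpha\le1/2$, then
$|\Gamma_\alpha(f)|\le8\alpha^2L^2$.
\end{lemma}

\begin{proof}
Draw $\rho\sim R_{2\alpha}$ and let $g=f|_\rho$. Filling the free variables
with zeros, with ones, or with uniform bits produces $\bN_\alpha$,
$\bN_{-\alpha}$, or $\bU$ respectively. Hence
\[
\Gamma_\alpha(f)=\E_\rho\bigl[\,g(0,\dots,0)+g(1,\dots,1)-2\,\E[g(\bU)]\,\bigr].
\]
The expression in brackets is at most $2$ in absolute value, and it vanishes
when $g$ is a constant or a literal. So
$|\Gamma_\alpha(f)|\le2(2\alpha L)^2$.
\end{proof}

We restate the theorem and give the construction.

\mainthm*

\begin{proof}
Suppose first that $4\eps\le1-\delta$. Let $\alpha=2\eps/(1-\delta)\le1/2$ and
\[
\bD=(1-\delta)\bN_\alpha+\delta\bU,\qquad
\bX=\delta\bD+(1-\delta)\bigl(\delta\bN_{-\alpha}+(1-\delta)\bU\bigr).
\]
The mixture $\bX$ gives weight $\delta(1-\delta)$ to each of $\bN_{\pm\alpha}$
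and the rest to $\bU$. So by Lemma~\ref{lem:two}, every $f\in\cC(S,d)$ has
\begin{equation}\label{eq:error}
|\E[f(\bX)]-\E[f(\bU)]|=\delta(1-\delta)\,|\Gamma_\alpha(f)|
\le\frac{32\,\delta}{1-\delta}\,\eps^2L^2\le\eps'.
\end{equation}

If instead $4\eps>1-\delta$, no property of circuits is needed. Let $\bD$ be
the all-zero string with probability $4\eps$ and uniform otherwise, and let
$\bX=\delta\bD+(1-\delta)\bU$. The statistical distance from $\bX$ to $\bU$ is
at most $4\eps\delta\le16\,\delta\eps^2/(1-\delta)\le\eps'$.

In both cases $\bD$ is $\delta$-dense in $\bX$, and each bit of $\bD$ is $1$
with probability $1/2-2\eps$. Lemma~\ref{lem:nomodel} finishes the proof.
\end{proof}

It remains to compare parameters.

\begin{proof}[Proof of Theorem~\ref{thm:im}]
For $c\le1/(7C)$ the hypothesis gives
\begin{equation}\label{eq:hyp}
\eps^2L^2\le\frac{\eps'\log(1/\delta)}{49\log^2(1/\eps')}.
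\end{equation}
Since $\ln(1/\delta)\le(1-\delta)/\delta$, $\log(1/\eps')\ge1$ and
$49\ln2>32$, we get
\[
\frac{32\,\delta}{1-\delta}\,\eps^2L^2\le\frac{32\,\eps^2L^2}{\ln(1/\delta)}
\le\eps'.
\]
As $L\ge1$ and $\log(1/\delta)\le\log(8/\eps')\le4\log(1/\eps')$,
inequality~\eqref{eq:hyp} also gives $\eps\le1/4$ and
$\eps^2\le\log(1/\delta)$. So Theorem~\ref{thm:main} applies with
$n=\lfloor\ln(1/\delta)/(2\eps^2)\rfloor+1=O(\log(1/\delta)/\eps^2)$.
\end{proof}

\begin{remark}\label{rem:large}
If $\eps'>1/2$ and $\eps\le1/8$, then $4\eps\delta\le\eps'$, so the second
construction above works for every $S$ and $d$. Some bound on $\eps$ or
$\eps'$ has to be understood in \cite{IM21}: as $\eps'\to1$ the size condition
admits $\eps=1$, for which $\bU$ is a model of everything.
\end{remark}

\section{Proofs of Theorems~\ref{thm:parity} and~\ref{thm:pd}}
\label{sec:algebra}

This section does not use the switching lemma. Both proofs start from the
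same fact about interpolation.

\subsection{Interpolation on Hamming balls}

Fix a field $\F$ and $0<\alpha<1/2$. Let $V_k$ be the space of functions
$\zo^n\to\F$ of degree at most $k$. Let $B_k^+$ be the set of strings with at
most $k$ ones, and $B_k^-$ the set with at most $k$ zeros. Put
$b_k=\dim V_k=|B_k^\pm|$, which is $0$ for $k<0$.

Restriction to $B_k^+$ is an isomorphism from $V_k$ to $\F^{B_k^+}$, because
the matrix of values of the monomials is unitriangular when sets are ordered
by size. Substituting $1-x_i$ for $x_i$ gives the same for $B_k^-$. So, given
$k$ and $Q:\zo^n\to\F$, we may define $Q^\pm:V_k\to V_k$ by letting $Q^\pm v$
be the element of $V_k$ that agrees with $Qv$ on $B_k^\pm$. Then:
\begin{enumerate}
\item[(i)] $Q^\pm$ depends linearly on $Q$. In the coordinates given by
evaluation on $B_k^\pm$, it is diagonal with entries $Q(x)$.
\item[(ii)] If $\deg Q\le\Delta$, then $Q^+v=Qv=Q^-v$ for all
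$v\in V_{k-\Delta}$.
\end{enumerate}

Next we write a biased coin as a combination of balls. Put
$r=(1/2-\alpha)/(1/2+\alpha)$ and $w_k=(1/2+\alpha)^n(1-r)r^k$ for $k\ge0$. If
$x$ has $j$ ones, then $\sum_{k\ge j}w_k=\Pr[\bN_\alpha=x]$. So for every real
function $g$,
\begin{equation}\label{eq:balls}
\E[g(\bN_{\pm\alpha})]=\sum_{k\ge0}w_k\sum_{x\in B_k^\pm}g(x).
\end{equation}
Taking $g=1$ and using $w_{k+\Delta}=r^\Delta w_k$ gives
\begin{equation}\label{eq:shell}
\sum_{k\ge0}w_k(b_k-b_{k-\Delta})=1-r^\Delta\le4\alpha\Delta .
\end{equation}

\begin{claim}\label{clm:rank}
Let $M(x)$ be a matrix with $m$ columns whose entries are polynomials of
degree at most $\Delta$. Then
$|\E[\rank M(\bN_\alpha)]-\E[\rank M(\bN_{-\alpha})]|\le4\alpha\Delta m$.
\end{claim}

\begin{proof}
Replace each entry $Q$ by $Q^\pm$ to get linear maps $M^\pm$ on $V_k^m$. By
(i), $\rank M^\pm=\sum_{x\in B_k^\pm}\rank M(x)$. By (ii) the two maps agree
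on $V_{k-\Delta}^m$, so their ranks differ by at most $m(b_k-b_{k-\Delta})$.
Now apply \eqref{eq:balls} and \eqref{eq:shell}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}}

The next lemma replaces Lemma~\ref{lem:two}. Its proof gains one factor
$\alpha\Delta$ from each of two blocks of variables.

\begin{lemma}\label{lem:polytwo}
If $P:\zo^n\to\zo$ has degree at most $\Delta$ over $\F_2$ and
$0\le\alpha\le1/2$, then $|\Gamma_\alpha(P)|\le64\alpha^2\Delta^2$.
\end{lemma}

\begin{proof}
By continuity assume $0<\alpha<1/2$. Split the variables into blocks $x$ and
$y$, and let $V_k,B_k^\pm,b_k,w_k$ refer to the block $x$. Fix $k$, and write
$G(y)=P(\cdot,y)^+$ and $H(y)=P(\cdot,y)^-$ as matrices in the monomial basis
of $V_k$. By (i) their entries have degree at most $\Delta$ in $y$, they
satisfy $G^2=G$ and $H^2=H$, and
\[
g_k(y):=\sum_{x\in B_k^+}P(x,y)-\sum_{x\in B_k^-}P(x,y)
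=\rank G(y)-\rank H(y),
\]
where the sums are over the integers.

The image of $I-H$ is $\ker H$, so
$\rank\bigl(G(I-H)\bigr)=\dim\ker H-\dim(\ker G\cap\ker H)$. Subtracting the
same identity with $G$ and $H$ exchanged gives
\[
g_k=\rank\bigl(G(G-H)\bigr)-\rank\bigl(H(H-G)\bigr).
\]
Both products have entries of degree at most $2\Delta$ in $y$. By (ii), all
their columns vanish except for the $b_k-b_{k-\Delta}$ indexed by monomials of
degree greater than $k-\Delta$. Claim~\ref{clm:rank}, applied to each product
in the block $y$, gives
\[
|\E[g_k(\bN_\alpha)]-\E[g_k(\bN_{-\alpha})]|
\le16\alpha\Delta\,(b_k-b_{k-\Delta}).
\]
Multiply by $w_k$ and sum. If $\Phi(a,b)$ denotes the mean of $P$ for
independent $x\sim\bN_a$ and $y\sim\bN_b$, then \eqref{eq:balls} and
\eqref{eq:shell} yield
\[
|\Phi(\alpha,\alpha)-\Phi(-\alpha,\alpha)-\Phi(\alpha,-\alpha)
+\Phi(-\alpha,-\alpha)|\le64\alpha^2\Delta^2 .
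\]
Finally, assign each variable to a block by an independent fair coin. The
first and last terms are always $\E[P(\bN_{\pm\alpha})]$, and each of the two
mixed values of $\Phi$ averages to $\E[P(\bU)]$.
\end{proof}

We pass from circuits to polynomials in the usual way. The short proof is in
the appendix.

\begin{restatable}[\cite{Raz87,KS18}]{claim}{approxclaim}\label{clm:approx}
Let $f\in\cC(S,d)$, with parity gates allowed, and let $0<\gamma\le1/2$. There
is a random polynomial $\bP$ over $\F_2$ of degree at most $21L\log(1/\gamma)$
such that $\Pr[\bP(x)\ne f(x)]\le\gamma$ for every $x$.
\end{restatable}

\paritythm*

\begin{proof}
Take $\gamma=\eps'/2$, so that $\bP$ has degree at most
$\Delta=\lfloor42L\log(1/\eps')\rfloor$. Averaging Lemma~\ref{lem:polytwo}
over $\bP$ gives $|\Gamma_\alpha(f)|\le64\alpha^2\Delta^2+4\gamma$. Circuits
entered Section~\ref{sec:main} only through \eqref{eq:error} and the
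projections. The bound in \eqref{eq:error} now becomes
\[
\delta(1-\delta)\,|\Gamma_\alpha(f)|
\le\frac{256\,\eps^2\Delta^2}{\ln(1/\delta)}+\frac{\eps'}2 .
\]
The hypothesis on $S$ gives $\eps^2\Delta^2\le(42Cc)^2\eps'\log(1/\delta)$, so
the right side is at most $\eps'$ for small $c$. The rest of
Section~\ref{sec:main} is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pd}}

\begin{lemma}\label{lem:mult}
If $P$ has degree at most $\Delta$ over any field and $0<\alpha\le1/2$, then
$\Pr[P(\bN_\alpha)\ne0]\le16^{\alpha\Delta}\Pr[P(\bU)\ne0]$.
\end{lemma}

\begin{proof}
Take $P$ multilinear and nonzero. Fixing the variables outside a monomial of
top degree leaves a nonzero polynomial, so $\Pr[P(\bU)\ne0]\ge2^{-\Delta}$.
This settles the case $\alpha\ge1/4$.

Let $\alpha<1/4$ and $\Omega=\{x:P(x)\ne0\}$. By (ii), the image of $P^-$
contains $P\cdot V_{k-\Delta}$, whose restrictions to $B_{k-\Delta}^+$ include
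every function supported on $\Omega\cap B_{k-\Delta}^+$. So by (i),
$|\Omega\cap B_{k-\Delta}^+|\le\rank P^-=|\Omega\cap B_k^-|$. Apply
\eqref{eq:balls} with the bias $\beta=\alpha/(2-2\alpha)$, for which
$r=1-2\alpha$, to get
\[
(1-2\alpha)^\Delta\Pr[P(\bN_\beta)\ne0]\le\Pr[P(\bN_{-\beta})\ne0].
\]
The same inequality holds for every restriction of $P$. Fix each variable to
$0$ independently with probability $\alpha$, and average. This turns
$\bN_\beta$ into $\bN_\alpha$ and $\bN_{-\beta}$ into $\bU$. Finally,
$1-2\alpha\ge16^{-\alpha}$ on $[0,1/4]$ by convexity.
\end{proof}

\pdthm*

\begin{proof}
In the first case $\delta\le16^{-\alpha\Delta}$, so pseudodensity is
Lemma~\ref{lem:mult}. In the second, take $\bP$ from Claim~\ref{clm:approx}
with $\gamma=\eps'/2$. For small $c$ its degree is at most
$\log(1/\delta)/(4\alpha)$, and Lemma~\ref{lem:mult} gives
\[
\delta\,\E[f(\bN_\alpha)]\le\delta\Pr[\bP(\bN_\alpha)\ne0]+\gamma
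\le\Pr[\bP(\bU)\ne0]+\gamma\le\E[f(\bU)]+\eps'.
\]

For the other half we use a second moment, as in \cite{IM21}. Both classes
contain the tests $\mathbf 1[x_i\ne x_j]$. Suppose $\bN_\alpha$ were
$\delta$-dense in an $\eps$-pseudorandom $\bX$. With $W(x)=\sum_i(1-2x_i)$ we
would have the contradiction
\[
4\eps n^2=\delta\,\E[W(\bN_\alpha)]^2\le\delta\,\E[W(\bN_\alpha)^2]
\le\E[W(\bX)^2]\le n+2\eps n^2\le3\eps n^2.\qedhere
\]
\end{proof}

\appendix

\section{Omitted proofs}

\subsection{Proof of Claim~\ref{clm:approx}}

\approxclaim*

\begin{proof}
Negations and parity gates have degree $1$. Replace an OR gate with inputs $z$
by $1-\prod_{j=1}^{\ell}(1-\langle a_j,z\rangle)$, where the $a_j$ are
independent uniform vectors over $\F_2$. This has degree at most $\ell$, and
on any fixed $z$ it errs with probability at most $2^{-\ell}$. Treat AND gates
dually. Use $\ell=3$ at the output gate and
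$\ell=\lceil\log(8S)\rceil\le5\log S$ elsewhere. The resulting polynomial has
degree at most $3L$, and by a union bound it errs on any fixed input with
probability at most $1/4$.

Now take the majority of $m$ independent copies, where $m$ is the least odd
integer that is at least $5\log(1/\gamma)$. Then $m\le7\log(1/\gamma)$, and
the error is at most $2^m(\frac14\cdot\frac34)^{m/2}=(3/4)^{m/2}\le\gamma$.
Every function of $m$ bits has degree at most $m$, so the total degree is at
most $3mL\le21L\log(1/\gamma)$.
\end{proof}

\end{document}
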